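\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\em #2}}
\def\co{\colon\thinspace}
\def\dfn#1{{\em #1}}

\title{A short construction of contact structures on 5--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every almost contact structure on a closed
oriented 5--manifold is homotopic to a contact structure. The manifold
is obtained by Weinstein surgery on a contact submanifold of its own
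unit cotangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

A (cooriented) contact structure on an oriented $(2n+1)$--manifold is
the kernel $\xi$ of a 1--form $\alpha$ with
$\alpha\wedge(d\alpha)^n>0$. Up to homotopy there is a single complex
structure on $\xi$ compatible with $d\alpha$. So $\xi$ determines an
\dfn{almost contact structure}, meaning a hyperplane field $\eta$
equipped with a complex structure $J$. The existence problem asks which
homotopy classes of almost contact structures arise in this way. All of
them do on open manifolds, by Gromov \cite{Gromov}, and on closed
3--manifolds, by Martinet \cite{Martinet} and Lutz \cite{Lutz}. This
paper gives a new proof of the 5--dimensional statement.

\begin{thm}\label{main}
Let $M$ be a closed oriented 5--manifold. Every almost contact
structure $(\eta,J)$ on $M$ is homotopic, through almost contact
structures, to a contact structure.
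\end{thm}

The simply connected case is due to Geiges \cite{Geiges91}, and further
cases to Geiges and Thomas \cite{GT98,GT01} and to Geiges and Stipsicz
\cite{GS}. The full theorem was proved by Casals, Pancholi and Presas
\cite{CPP}, using almost contact pencils, and by Etnyre \cite{Etnyre},
using open books, Cerf theory and families of flexible Weinstein
structures. Both arguments depend on Eliashberg's parametric
classification of overtwisted contact 3--manifolds \cite{El89}. Borman,
Eliashberg and Murphy \cite{BEM} later proved the theorem in all
dimensions. They start from Gromov's contact structure on the complement
of a ball, reduce the hole to copies of a universal model, and fill
these using their theory of overtwisted disks.

The proof below does not deform $\eta$ at all. We work in the unit
cotangent bundle $Z$ of $M$, a 9--manifold which comes with a contact
structure. The normal vector to $\eta$ embeds $M$ in $Z$, and in
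Section~\ref{sec:M} we write down a rank 2 complex vector bundle
$E\to Z$ with a section whose zero set is this copy of $M$. Any complex
vector bundle of small enough rank over a closed contact manifold also
has a section whose zero set is a contact submanifold. For $E$ this is a
contact 5--manifold $W$. A homotopy between the two sections traces out a
cobordism from $W$ to $M$. In Section~\ref{sec:cob} we remove its
handles of index above 3 by surgery, and Weinstein handles then carry
the contact structure from $W$ to $M$.

We quote four results: the Lov\'asz local lemma, two standard theorems
of Wall on surgery and handles, and Eliashberg's 1990 existence theorem
for Weinstein cobordisms. The last is the only $h$--principle involved,
and it is used once, without parameters. Overtwisted structures, open
books, pencils and hole filling play no role. The construction of $W$,
which is where the geometric difficulty lies, is carried out in full.

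Two of the three parts of the argument have close precedents. The
existence of contact zero sets is a theorem of Ibort,
Mart\'inez-Torres and Presas \cite{IMP}, modeled on work of Donaldson
\cite{Donaldson}; see also \cite{Mohsen}. Our proof of it uses
Donaldson's peak sections, together with Auroux's idea \cite{Auroux} of
perturbing by affine functions so that the 1--jet only has to miss a set
of high codimension. We replace the effective Sard theorem and the
iteration in those papers by a single application of the local lemma.
The surgery step is the argument by which Bowden, Crowley and Stipsicz
\cite{BCS1,BCS2} passed from $M\times T^2$ to $M\times S^2$, and it
develops a method of Geiges \cite{Geiges91,Geiges97}. To our knowledge
what is new is the use of the pair $(Z,E)$ to link these two ideas, and
the use of the local lemma.

\begin{remark}
The construction of $E$ is special to low dimensions. On a fiber $S^4$
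of $Z$ it is the half-spinor bundle, whose Euler number is $\pm1$. By
Bott's divisibility theorem the Euler number of a rank $n$ complex
bundle over $S^{2n}$ is a multiple of $(n-1)!$, so there is no such
bundle when $\dim M=2n+1\geq7$.
\end{remark}

\section{Preliminary results}

In this section we fix our conventions for almost contact structures,
say what it means for a section to cut one out, and recall the local
lemma. Trivial bundles are written $\R$ and $\C^N$. We write $i$ for the
complex structure of an auxiliary complex bundle, and $\simeq$ for
homotopy of complex structures on a fixed real bundle.

\subsection{Almost contact structures and stabilization}

Let $(\eta,J)$ be an almost contact structure on an oriented manifold
$X$, and let $\nu$ be a vector field positively transverse to $\eta$.
Extend $J$ to $\R\oplus TX$ by setting $J(1,0)=(0,\nu)$. Since
$SO(2n+1)/U(n)=SO(2n+2)/U(n+1)$, this identifies homotopy classes of
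almost contact structures with homotopy classes of complex structures on
$\R\oplus TX$ that induce the given orientation. We use this
identification throughout and write $(X,J)$ for an almost contact
manifold. For a contact form we take $\nu$ to be the Reeb field.

\begin{lem}\label{destab}
Let $T$ be an oriented real vector bundle of rank 6 over a finite
complex $X$, and consider only complex structures inducing the given
orientations.
\begin{enumerate}
\item Suppose $X$ is obtained from a subcomplex $A$ by attaching cells
of dimension at most 5. If $J'$ is a complex structure on $T\oplus\C^N$
and $J_A$ is one on $T|_A$ with $J_A\oplus i\simeq J'|_A$, then $J_A$
extends to a complex structure $J$ on $T$ with $J\oplus i\simeq J'$.
\item Suppose $\dim X\leq5$. If $J_0$ and $J_1$ are complex structures
on $T$ with $J_0\oplus i\simeq J_1\oplus i$ on $T\oplus\C^N$, then
$J_0\simeq J_1$.
\end{enumerate}
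\end{lem}

\begin{proof}
Up to homotopy, complex structures on a bundle of rank $2j$ are sections
of a bundle with fiber $\Gamma_j=SO(2j)/U(j)$. The fibrations
$\Gamma_j\to\Gamma_{j+1}\to S^{2j}$ show that the pair
$(\Gamma_{3+N},\Gamma_3)$ is 5--connected, and (1) follows by
compressing $J'$ one cell at a time. In (2), the same argument applied
to the given homotopy yields $J_0\simeq J_1$ over the 4--skeleton. This
homotopy extends over the 5--cells because $\Gamma_3\cong\C P^3$ and
$\pi_5(\C P^3)=0$.
\end{proof}

\subsection{Zero sets}\label{sec:zero}

Let $(Z,\xi=\ker\alpha)$ be a closed contact manifold. Denote by $I$ a
complex structure on $\xi$ compatible with $d\alpha$, and also its
extension to $\R\oplus TZ$. Let $s$ be a section of a complex vector
bundle $E\to Z$ which is transverse to zero, and put $X=s^{-1}(0)$. Along
$X$ the derivative $ds\co TZ\to E$ is onto with kernel $TX$. A right
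inverse $B$ of $ds$ gives an isomorphism of real bundles over $X$,
\[
\Phi_s\co(\R\oplus TX)\oplus E\to\R\oplus TZ,\qquad
\Phi_s(a,u,e)=(a,u+Be).
\]
Right inverses form a convex set, so $\Phi_s$ is well defined up to
homotopy. If $J$ is an almost contact structure on $X$ with
\[
\Phi_s^*I\simeq J\oplus i,
\]
we say that $s$ \dfn{cuts out} $(X,J)$.

\subsection{The local lemma}

We need only the original symmetric form of this lemma.

\begin{thm}[Erd\H os and Lov\'asz, 1975 \cite{EL}]\label{lll}
Let $D\geq1$. Suppose given finitely many events, each of probability at
most $1/(4D)$, such that each event is independent of the
$\sigma$--algebra generated by all but at most $D$ of the others. Then
with positive probability none of the events occurs.
\end{thm}

\section{Zero sets in contact manifolds}

In this section we construct the two sections needed for
Theorem~\ref{main}. One cuts out the given almost contact manifold and
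the other cuts out a contact manifold.

\subsection{Almost contact 5--manifolds as zero sets}\label{sec:M}

\begin{prop}\label{bundle}
Let $(M,J)$ be a closed almost contact 5--manifold, and let
$\pi\co Z\to M$ be its unit cotangent bundle with the canonical contact
structure. There is a rank 2 complex vector bundle $E\to Z$ with a
section that cuts out $(M,J)$, embedded in $Z$ as a section of $\pi$.
\end{prop}

\begin{proof}
Choose a metric on $M$ for which $J$ is orthogonal on $\eta$, and let
$\nu$ be the positive unit normal to $\eta$. Identify $Z$ with the unit
tangent bundle, so that its points are the vectors $v+a\nu$ with
$v\in\eta$ and $|v|^2+a^2=1$. We embed $M$ in $Z$ by $\nu$.

Let $\bar\eta$ be the Hermitian bundle $(\eta,-J)$. Take
$E=\pi^*\bar\eta$ over $\{a>-1\}$ and
$E=\C\oplus\pi^*\Lambda_\C^2\bar\eta$ over $\{a<1\}$. On the overlap
$v\neq0$, and we glue by
\[
e\longmapsto\bigl(\langle e,v\rangle_\C/|v|^2,\ v\wedge e\bigr),
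\]
where the Hermitian product is linear in $e$. This is a complex linear
isomorphism because $\bar\eta$ has rank 2, and it sends $v$ to $(1,0)$.
Thus $v$ and $(1,0)$ together define a section $s$ of $E$, which
vanishes exactly on $M=\{a=1\}$. Along $M$ the vertical tangent space of
$Z$ is $\eta$, and $ds$ restricts on it to the identity
$\eta\to\bar\eta$. So $s$ is transverse to zero, and we may take $B$ to
be the inclusion of the vertical space.

It remains to compare complex structures. At a unit vector $p$ the
Levi-Civita connection splits $T_pZ=T_{\pi(p)}M\oplus p^\perp$ into
horizontal and vertical parts. The canonical form is
$\alpha(h,y)=\langle p,h\rangle$. Its Reeb field is $(p,0)$, and on
$\xi_p=p^\perp\oplus p^\perp$ we have
\[
d\alpha\bigl((h,y),(h',y')\bigr)=\langle y,h'\rangle-\langle y',h\rangle .
\]
So we may take $I(h,y)=(y,-h)$. In this splitting $\Phi_s$ is the
identity on $\R$ and sends $(u,e)\in TM\oplus E$ to $(u,\nabla_u\nu+e)$.
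Scaling the term $\nabla_u\nu$ to zero deforms $\Phi_s$ through
isomorphisms. The resulting map takes $\nu$ to the Reeb field and
$\eta\oplus\bar\eta$ to $\xi=\eta\oplus\eta$, where it carries
$J\oplus i$ to
\[
K(h,y)=(Jh,-Jy).
\]
Now $KI(h,y)=(Jy,Jh)=-IK(h,y)$. Hence $(\cos\theta)K+(\sin\theta)I$,
$0\leq\theta\leq\pi/2$, is a path of complex structures on $\xi|_M$ from
$K$ to $I$.
\end{proof}

\subsection{Contact manifolds as zero sets}

The next theorem is the existence result of \cite{IMP}, stated so as to
keep track of the almost contact structure. We give a complete proof.

\begin{thm}\label{contactzero}
Let $(Z,\xi=\ker\alpha)$ be a closed contact $(2n+1)$--manifold and
$E\to Z$ a complex vector bundle of rank $r$, with $1\leq r\leq n$. Then
$E$ has a section $s$, transverse to zero, such that $\alpha$ restricts
to a contact form on $W=s^{-1}(0)$ and $s$ cuts out $W$ with the almost
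contact structure of this form.
\end{thm}

Give $Z$ the metric $g$ which equals $d\alpha(\cdot,I\cdot)$ on $\xi$
and has the Reeb field as unit normal to $\xi$. Give $E$ a Hermitian
metric and a unitary connection $\nabla^E$. For a section $s$, let
$\partial s$ and $\dbar s$ be the complex linear and antilinear parts of
$\nabla^Es|_\xi$. For a real linear map $A$ into a fiber of $E$, let
$|A|$ be its operator norm and set
\[
\mu(A)=\min_{|e|=1}|A^*e|,
\]
where $A^*$ is the real adjoint. Notice that
$|\mu(A)-\mu(A')|\leq|A-A'|$. The theorem rests on the following lemma,
which is proved in Section~\ref{sec:random}.

\begin{lem}\label{section}
There is a section $s$ of $E$ with $|\dbar s|<\mu(\partial s)$ at every
zero of $s$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{contactzero}]
Take $s$ as in the lemma. Over $W=s^{-1}(0)$ put
$A_t=\partial s+t\,\dbar s$ for $t\in[0,1]$, so that $A_1=ds|_\xi$. For
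$e\neq0$ in $E$ let $a=(\partial s)^*e$ and $b=t(\dbar s)^*e$. Then
$A_t^*e=a+b$ and $A_t^*(ie)=I(a-b)$, whence
\[
d\alpha\bigl(A_t^*e,A_t^*(ie)\bigr)=g(a+b,a-b)=|a|^2-|b|^2>0 .
\]
So $A_t$ is onto and the image of $A_t^*$ is a symplectic subspace of
$\xi$. The kernel $\zeta_t$ of $A_t$ is the image under $I$ of the
symplectic complement of this subspace, so it is symplectic as well.
Taking $t=1$ we see that $s$ is transverse to zero, that $W$ is
transverse to $\xi$, and that $d\alpha$ is nondegenerate on
$TW\cap\xi=\zeta_1$. That is, $\alpha|_W$ is a contact form.

The bundle $\zeta_0$ is $I$--invariant, so we can choose a path $J_t$ of
compatible complex structures on the bundles $\zeta_t$ starting at
$J_0=I|_{\zeta_0}$. The right inverse $B_t=A_t^*(A_tA_t^*)^{-1}$ of
$A_t$ identifies $\zeta_t\oplus E$ with $\xi|_W$, and $B_0$ is complex
linear. Transporting $J_t\oplus i$ therefore gives a path of complex
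structures on $\xi|_W$ that starts at $I$. Extend it to $\R\oplus TZ|_W$
using the straight line from the Reeb field of $Z$ to that of $W$, which
stays transverse to $\xi$. This is a homotopy from $I$ to
$(\Phi_s)_*(J_1\oplus i)$.
\end{proof}

\subsection{Random sums of peak sections}\label{sec:random}

The condition that $s=0$ and $\partial s$ is not onto has real
codimension $2n+2$, which is one more than the dimension of $Z$. So on
a given small ball a random section is unlikely to come close to
satisfying it. The local lemma lets us deal with all balls at once.

\begin{proof}[Proof of Lemma~\ref{section}]
We use two parameters: a large number $R$, and a number $k$ which is
sufficiently large in terms of $R$. The letters $C$ and $c$ denote
positive constants which may change from line to line. They depend only
on the data fixed above, and not on $R$, $k$ or any point of $Z$.

Measure all norms, and the distance $\rho$, in the metric $kg$. This
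rescales both sides of the desired inequality by the same factor. Let
$\nabla=\nabla^E-ik\alpha$. This is a unitary connection which agrees
with $\nabla^E$ along $\xi$, so it defines the same $\partial s$ and
$\dbar s$. Higher derivatives are formed using the Levi-Civita
connection.

\step{1}{Peak sections.}
Around each $p\in Z$ choose a unitary frame $e_1,\dots,e_r$ of $E$ and
Darboux coordinates $(z,t)\in\C^n\times\R$ centered at $p$, with
$\alpha=dt+\im(\bar z\cdot dz)$ and with $dz$ complex linear on
$\xi_p$. We can arrange that the size of the charts, and the bounds on
the derivatives of the charts and frames, are uniform in $p$ with
respect to $g$. To do so, start from finitely many Darboux charts,
recenter by $(z,t)\mapsto(z-z_0,\,t-t_0+\im(\bar z_0\cdot z))$, and apply
to $z$ a linear symplectic map taken from a compact set.

Put $w=\sqrt k\,z$ and $u=\sqrt k\,t$. Then $|(w,u)|$ is uniformly
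comparable to $\rho_p=\rho(p,\cdot)$, the forms $dw$ and $du$ and their
covariant derivatives are bounded, and
$k\alpha=\sqrt k\,du+\im(\bar w\cdot dw)$. The function
\[
\gamma=\exp\bigl(i\sqrt k\,u-\tfrac12|w|^2-\tfrac12u^2\bigr)
\]
satisfies $(d-ik\alpha)\gamma=-\gamma\,(\bar w\cdot dw+u\,du)$. So for
an affine function $q(w)$ we have
\begin{equation}\label{deriv}
\nabla(\gamma q\,e_j)=\gamma\,\bigl(dq-q\,\bar w\cdot dw-q\,u\,du\bigr)e_j
+\gamma q\,\nabla^Ee_j .
\end{equation}
Three of the quantities appearing here are small:
\begin{equation}\label{small}
|\nabla^Ee_j|\leq Ck^{-1/2},\qquad
\bigl|du|_\xi\bigr|\leq Ck^{-1/2}\rho_p,\qquad
|\dbar w|\leq Ck^{-1/2}\rho_p .
\end{equation}
The first bound comes from the rescaling. The second holds because
$du=-k^{-1/2}\im(\bar w\cdot dw)$ on $\xi$, and the third because
$\dbar z$ vanishes at $p$.

Fix a smooth function $\chi$ equal to 1 on $[0,1]$ and to 0 on
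$[2,\infty)$. Set $w_0=1$ and define
\[
\sigma_{p,l,j}=\chi\bigl(|(w,u)|/R\bigr)\,\gamma\,w_l\,e_j,
\qquad 0\leq l\leq n,\quad 1\leq j\leq r .
\]
For large $k$ each of these is a section $\sigma$ of $E$ over all of
$Z$, supported in $\{\rho_p\leq CR\}$. The derivatives of the cutoff
factor are bounded, and they vanish unless $\rho_p\geq cR$. Using
\eqref{deriv} and \eqref{small}, and absorbing polynomial factors into
the Gaussian, we get
\begin{equation}\label{peak}
|\sigma|+|\nabla\sigma|+|\nabla^2\sigma|\leq Ce^{-c\rho_p^2},\qquad
|\dbar\sigma|\leq C\bigl(k^{-1/2}+e^{-cR^2}\bigr)e^{-c\rho_p^2}.
\end{equation}

\step{2}{The random section.}
Let $P\subset Z$ be a maximal set of points at mutual distances at least
1, so that the unit balls centered on $P$ cover $Z$. By comparing
volumes, a ball of radius $L\geq1$ contains at most $CL^{2n+1}$ points
of $P$. In particular $\sum_{p\in P}e^{-c\rho_p^2}\leq C$ everywhere.
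Let
\[
s=\sum_{p\in P}\sum_{l,j}\lambda_{p,l,j}\,\sigma_{p,l,j},
\]
where the coefficients $\lambda_{p,l,j}$ are independent and uniformly
distributed in the unit disk of $\C$. By \eqref{peak}, every choice of
coefficients gives
\begin{equation}\label{sum}
|s|+|\nabla s|+|\nabla^2s|\leq C,\qquad
|\dbar s|\leq C\bigl(k^{-1/2}+e^{-cR^2}\bigr).
\end{equation}
Extend $\partial s$ by zero on the Reeb direction. It is obtained from
$\nabla s$ using $I$ and the projection onto $\xi$, so its covariant
derivative is bounded too. Parallel transport preserves norms and $\mu$,
and it follows that the function
\[
m=|s|+\mu(\partial s)
\]
is $C$--Lipschitz on $Z$.

\step{3}{For all $x\in Z$ and $\epsilon>0$ we have
$\Prob(m(x)\leq\epsilon)\leq C\epsilon^{2n+2}$.}
Choose $p\in P$ with $\rho(p,x)\leq1$, and condition on all the
coefficients not attached to $p$. Those attached to $p$ are the
coefficients of an affine map $q\co\C^n\to\C^r$. Since $R$ is large,
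they contribute $\gamma\,q(w)$ to $s$ near $x$, in the frame $(e_j)$.
Identify $\xi_x$ with $\C^n$ by $\partial w$, which for large $k$ is an
isomorphism with bounded norm and bounded inverse. By \eqref{deriv} and
\eqref{small}, the contribution of $q$ to $(s(x),\partial s(x))$ is
given, up to a linear map of norm at most $Ck^{-1/2}$, by
\[
q\longmapsto\gamma(x)\,\bigl(q(w),\ dq-q(w)\,\bar w\cdot dw\bigr),
\qquad w=w(x).
\]
This map is triangular in $(q(w),dq)$, and $|\gamma(x)|\geq c$ and
$|w|\leq C$. So it is an isomorphism with bounded inverse, and for large
$k$ the same is true with the error included. Thus, in unitary bases,
$(s(x),\partial s(x))\in\C^r\times\C^{r\times n}$ has a probability
density bounded by $C$. By \eqref{sum} it lies in a ball of radius $C$.

If an $r\times n$ complex matrix $A$ has $\mu(A)\leq\epsilon$, then some
combination of its rows with a unit coefficient vector has length at
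most $\epsilon$. One coefficient has modulus at least $r^{-1/2}$, so one
row lies within $\sqrt r\,\epsilon$ of the span of the others. This span
has complex codimension at least $n-r+1$. By Fubini's theorem the
matrices with $|A|\leq C$ and $\mu(A)\leq\epsilon$ have volume at most
$C\epsilon^{2(n-r+1)}$. The vectors in $\C^r$ of length at most
$\epsilon$ have volume at most $C\epsilon^{2r}$. Multiplying these two
bounds proves the claim.

\step{4}{Apply the local lemma.}
Let $0<\epsilon\leq1$. For $p\in P$, let $\mathcal B_p$ be the event
that $m\leq\epsilon$ somewhere in the closed unit ball about $p$. Cover
this ball by at most $C\epsilon^{-(2n+1)}$ balls of radius $\epsilon$.
If $\mathcal B_p$ occurs then, by Step~2, $m\leq C\epsilon$ at one of
their centers. So Step~3 gives
\[
\Prob(\mathcal B_p)\leq C\epsilon^{-(2n+1)}\epsilon^{2n+2}=C\epsilon .
\]
The event $\mathcal B_p$ depends only on the coefficients attached to
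points within distance $CR$ of $p$. It is therefore independent of the
family of all $\mathcal B_{p'}$ with $\rho(p,p')>2CR$, and this family
omits at most $CR^{2n+1}$ of the events. Hence Theorem~\ref{lll} applies
with
\[
\epsilon=c_0R^{-(2n+1)},
\]
where $c_0>0$ is a small constant independent of $R$ and $k$. It
provides coefficients for which $m>\epsilon$ on all of $Z$.

Finally we choose the parameters. Since $e^{-cR^2}$ decays faster than
any power of $R$, we can fix $R$, and then $k$, so large that the bound
on $|\dbar s|$ in \eqref{sum} is less than $\epsilon$. At each zero of
$s$ we then have $|\dbar s|<\epsilon<m=\mu(\partial s)$.
\end{proof}

\section{Cobordisms}\label{sec:cob}

We first state the three results about cobordisms that we quote. We then
use the first two to join two zero sets by a cobordism to which the
third applies.

\subsection{Surgery and Weinstein cobordisms}

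A cobordism $V$ is a compact manifold with
$\partial V=\partial_-V\sqcup\partial_+V$. We identify $TV$ along
$\partial_\pm V$ with $\R\oplus T\partial_\pm V$, where $\R$ points
inward along $\partial_-V$ and outward along $\partial_+V$. An almost
complex structure on $V$ then restricts to almost contact structures on
both ends. We need the following theorems only in dimension 6.

The first is surgery below the middle dimension; see also
\cite[Section~2.1]{BCS2}.

\begin{thm}[Wall {\cite[Theorem 1.2]{Wall99}}]\label{surgery}
Let $V_0$ be a compact 6--manifold, $\tau$ a vector bundle over a finite
connected complex $Z$, $f_0\co V_0\to Z$ a map, and $b_0$ a stable
isomorphism from $TV_0$ to $f_0^*\tau$. Finitely many surgeries in the
interior of $V_0$ produce a triple $(V,f,b)$ of the same kind, equal to
$(V_0,f_0,b_0)$ near the boundary, for which $f$ is 3--connected. In
particular $V$ is connected and $f$ induces isomorphisms on $\pi_1$ and
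$\pi_2$.
\end{thm}

The second is handle trading.

\begin{thm}[Wall, 1971 {\cite[Theorem 3]{Wall71}}]\label{trading}
If $V$ is a connected 6--dimensional cobordism and the pair
$(V,\partial_+V)$ is 2--connected, then $V$ can be built on
$\partial_+V$ with handles of index at least 3. Equivalently, it can be
built on $\partial_-V$ with handles of index at most 3.
\end{thm}

The third realizes such handles as Weinstein handles \cite{Weinstein}.

\begin{thm}[Eliashberg, 1990 \cite{El90}; see {\cite[Theorem 13.1]{CE}}]
\label{weinstein}
Let $V$ be a 6--dimensional cobordism built on $\partial_-V$ with
handles of index at most 3, and let $J_V$ be an almost complex structure
on $V$ whose restriction to $\partial_-V$ comes from a contact
structure. Then $J_V$ is homotopic to an almost complex structure
compatible with a Weinstein structure on $V$. In particular its
restriction to $\partial_+V$ is homotopic to a contact structure.
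\end{thm}

\subsection{A cobordism between two zero sets}

The proof of the next proposition follows \cite[Section 3]{BCS1}.

\begin{prop}\label{cobordism}
Let $E$ be a complex vector bundle over a closed connected contact
manifold $Z$, with sections $s_0$ and $s_1$ that cut out almost contact
5--manifolds $(W,J_W)$ and $(M,J)$. Suppose that $M$ is connected and
that its inclusion in $Z$ induces isomorphisms on $\pi_1$ and $\pi_2$.
Then there is a cobordism $V$ from $W$ to $M$, built on $W$ with handles
of index at most 3, and an almost complex structure $J_V$ on $V$ with
$J_V|_W=J_W$ and $J_V|_M\simeq J$.
\end{prop}

\begin{proof}
Pull $E$ back to $[0,1]\times Z$ and choose a section, transverse to
zero, which equals $s_0$ near $\{0\}\times Z$ and $s_1$ near
$\{1\}\times Z$. Its zero set $V_0$ is a cobordism from $W$ to $M$. Let
$f_0\co V_0\to Z$ be the projection. As in Section~\ref{sec:zero}, a
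right inverse of the derivative of the section gives an isomorphism
\[
TV_0\oplus f_0^*E\to f_0^*(\R\oplus TZ),
\]
which we may take to be $\Phi_{s_0}$ over $W$ and $\Phi_{s_1}$ over $M$.
Choose a complex bundle $F\to Z$ with $E\oplus F\cong\C^N$, and let
$\tau$ be the complex bundle $(\R\oplus TZ,I)\oplus F$. Adding $f_0^*F$
to both sides gives an isomorphism of real bundles
$b_0\co TV_0\oplus\C^N\to f_0^*\tau$.

Apply Theorem~\ref{surgery} to obtain $(V,f,b)$, adding trivial summands
to $F$ if needed so that $b$ is an isomorphism
$TV\oplus\C^N\to f^*\tau$. Let $J'$ be the complex structure on
$TV\oplus\C^N$ pulled back by $b$, and use it to orient $V$. Nothing has
changed near the boundary, so the hypothesis on $s_0$ and $s_1$ gives
\[
J'|_W\simeq J_W\oplus i\qquad\text{and}\qquad J'|_M\simeq J\oplus i .
\]

Both $f$ and $f|_M$ induce isomorphisms on $\pi_1$ and $\pi_2$, and so
the inclusion $M\to V$ does too. Hence $(V,M)$ is 2--connected, and by
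Theorem~\ref{trading} we can build $V$ on $W$ with handles of index at
most 3. In particular $V$ deformation retracts onto $W$ with cells of
dimension at most 3 attached. By Lemma~\ref{destab}(1), $J_W$ extends to
a complex structure $J_V$ on $TV$ with $J_V\oplus i\simeq J'$. Over $M$
we then have $J_V\oplus i\simeq J\oplus i$, and Lemma~\ref{destab}(2)
gives $J_V|_M\simeq J$.
\end{proof}

\section{Every almost contact class contains a contact structure}

The main theorem now follows in three steps.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $M$ is connected. Let $Z$ be its unit cotangent
bundle, a closed connected contact 9--manifold.

\step{1}{Realize $(M,J)$ as a zero set.}
Proposition~\ref{bundle} gives a rank 2 complex bundle $E\to Z$ and a
section $s_1$ that cuts out $(M,J)$. Here $M$ is a section of the
$S^4$--bundle $Z\to M$, so its inclusion in $Z$ induces isomorphisms on
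$\pi_1$ and $\pi_2$.

\step{2}{Find a contact zero set of the same bundle.}
Theorem~\ref{contactzero}, with $n=4$ and $r=2$, gives a section $s_0$
of $E$ that cuts out a closed 5--manifold $(W,J_W)$, where $J_W$ comes
from a contact structure.

\step{3}{Carry the contact structure from $W$ to $M$.}
Proposition~\ref{cobordism} gives an almost complex cobordism $(V,J_V)$
from $(W,J_W)$ to $M$, with handles of index at most 3 and with
$J_V|_M\simeq J$. By Theorem~\ref{weinstein}, $J_V|_M$ is homotopic to a
contact structure. Hence so is $(\eta,J)$.
\end{proof}

\begin{remark}
This is purely an existence proof. It does not decide whether the
resulting contact structure is tight or overtwisted, and it does not
give the relative and parametric results of \cite{BEM}.
\end{remark}

\end{document}
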